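\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SG}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Com}{{\mathcal{C}om}}
\newcommand{\Ope}{{\mathcal{O}pe}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}

\title{Symmetric operads of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

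\begin{document}

\begin{abstract}
We prove that, in characteristic zero, a simple algebra over any
symmetric operad of at most exponential growth spans a dense subalgebra
of a simple linearly compact algebra over an extension field. The growth
rate bounds the filtration of this algebra explicitly. A similar
embedding holds for algebras without zero divisors. We deduce a gap
theorem: a simple algebra with binary operations and exponent less than
4 is finite dimensional over its centroid, and such exponents form a
discrete set $1,2,3,3.6107\ldots,\dots$ whose only accumulation point
is 4.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

A basic problem about symmetric operads is to find out how far the growth
of $\dim\PP(n)$ determines the structure of $\PP$. The Gelfand-Kirillov
dimension of operads has been studied from this point of view in
\cite{KP15,BYZ20,QXZZ20}. Recently Li, Qi, Xu, Zhang, Zhang and Zhao
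\cite{LQXZZZ26} proved Bergman's gap theorem for symmetric operads. They
also showed that a finitely generated prime operad of GK-dimension one
over an algebraically closed field is a suboperad of $\Com$ or of its odd
analogue $\Ope$, and they asked how the classification continues.

Many familiar prime operads have infinite GK-dimension. The operads of
matrix algebras, of Lie algebras of vector fields and of Novikov algebras
all grow exponentially. In this article we give a structure theorem and a
gap theorem at the exponential scale. They apply to the prime operads that
come from simple algebras or from algebras without zero divisors, and no
particular identity is assumed.

For associative algebras the answer is classical. Exponentially bounded
growth is equivalent to the existence of a polynomial identity
\cite{Re72}. The theorems of Kaplansky \cite{Ka48} and Posner \cite{Po60}
then place simple and prime algebras inside matrix algebras. The closest
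nonassociative results known to us are due to Razmyslov. His rank theorem
shows that a simple algebra of any signature satisfying the Capelli
identities is finite dimensional over its centroid \cite{Ra94}. He also
proved that a finitely generated Lie algebra satisfying all identities of
the algebra $W_n$ of formal vector fields, over an algebraically closed
field of characteristic zero, has a proper subalgebra of finite
codimension \cite{Ra88}; see also \cite{PR16}. We show that subalgebras of
finite codimension are forced by growth alone, for every operad.

Throughout, $\Bbbk$ is a field of characteristic zero. Operads are
symmetric operads over $\Bbbk$ with $\PP(0)=0$ and $\dim\PP(n)<\infty$
for all $n$. The {\it exponent} of a nonzero operad is
$$\rho(\PP):=\liminf_{n\to\infty}
\Big(\sum_{i=1}^n\dim\PP(i)\Big)^{1/n}\in[1,\infty].$$
For a nonzero $\PP$-algebra $V$, let $\PP_V$ be the quotient of $\PP$ by
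the operations that vanish on $V$, and put $\rho(V):=\rho(\PP_V)$. Thus
$\dim\PP_V(n)$ is the $n$th codimension of $V$. We call $V$ {\it simple}
if its only ideals are $0$ and $V$, and $\PP_V(n)\neq0$ for some $n\geq2$.

\begin{definition}
\label{def0.1}
Let $K$ be an extension field of $\Bbbk$. A {\it filtered $\PP$-algebra}
over $K$ is a $\PP$-algebra $L$ over $K$ with a function
$w:L\to\RR\cup\{\infty\}$ such that
\begin{enumerate}
\item[(i)] $w(x+y)\geq\min\{w(x),w(y)\}$, and $w(\lambda x)=w(x)$ for
$\lambda\in K^\times$,
\item[(ii)] $w(x)=\infty$ if and only if $x=0$,
\item[(iii)] $w(p(x_1,\dots,x_n))\geq w(x_1)+\cdots+w(x_n)$ for all
$p\in\PP(n)$.
\end{enumerate}
Put $L_s=\{x\mid w(x)\geq s\}$ and $L_{>s}=\{x\mid w(x)>s\}$. The
{\it size} of $L$ is
$$Z(L):=\sum_{s\in\RR}\dim_K(L_s/L_{>s})\,e^{-s}$$
if every $L_s$ has finite codimension, and $Z(L):=\infty$ otherwise.
\end{definition}

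An algebra of dimension $D$, with $w=0$ on all nonzero elements, has size
$D$. Here is an infinite dimensional example.

\begin{example}
\label{ex0.2}
Let $r\geq2$. Give $\Bbbk[x]$ the operation
$\mu(a_1,\dots,a_r)=(a_1\cdots a_r)'$, and set $w(x^i)=((r-1)i-1)d$ with
$d>0$. This is a filtered algebra of size $e^d/(1-e^{-(r-1)d})$. The
minimum of the size over $d$ is
$$\tau_r:=\frac{r^{r/(r-1)}}{r-1}.$$
In particular $\tau_2=4$.
\end{example}

Our first result is an analogue of Kaplansky's theorem.

\begin{theorem}[Structure of simple algebras]
\label{thm0.3}
Let $V$ be a simple $\PP$-algebra with $\rho:=\rho(V)<\infty$. Then there
are an algebraically closed field $K\supseteq\Bbbk$ and a filtered
$\PP$-algebra $L$ over $K$ containing $V$ such that
\begin{enumerate}
\item[(1)] $Z(L)\leq\rho$,
\item[(2)] $L$ is complete, its only closed ideals are $0$ and $L$, and
the $K$-span of $V$ is dense in $L$.
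\end{enumerate}
Consequently $\PP_V=\PP_L$ is the operad of a simple linearly compact
algebra, and $V\otimes K$ has a proper subalgebra of codimension at most
$\rho$.
\end{theorem}

Neither $V$ nor $\PP$ is assumed to be finitely generated. The theorem
turns a classification of simple linearly compact algebras into a
classification of operads of exponential growth. The following is a
sample.

\begin{corollary}
\label{cor0.4}
Let $m\geq3$. A simple Filippov $m$-Lie algebra of finite exponent has the
same identities as one of the four algebras $O^m$, $S^m$, $W^m$, $SW^m$
in the list of Cantarini and Kac \cite{CK10}.
\end{corollary}

For $x,y\in V$ and an integer $\kappa\geq0$, let $x*_\kappa y$ be the span
of the elements $p(x,y,a_1,\dots,a_l)$ with $0\leq l\leq\kappa$,
$p\in\PP(l+2)$ and $a_i\in V$. A nonzero algebra $V$ is called
{\it $\kappa$-semiprime} if $x*_\kappa x\neq0$ for all $x\neq0$, and
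{\it $\kappa$-prime} if $x*_\kappa y\neq0$ for all $x,y\neq0$. A
{\it domain} is a $0$-prime algebra. For instance, prime associative
algebras are $1$-prime, and nondegenerate Jordan algebras are
$1$-semiprime. If $V$ is simple or $\kappa$-prime, then $\PP_V$ is a prime
operad in the sense of \cite{LQXZZZ26}. Our second result is an analogue
of Posner's theorem.

\begin{theorem}[Structure of $\kappa$-prime algebras]
\label{thm0.5}
Let $V$ be a $\PP$-algebra with $\rho:=\rho(V)<\infty$, and put
$s=\kappa\log\rho$.
\begin{enumerate}
\item[(1)] If $V$ is $\kappa$-semiprime, then for each nonzero $x\in V$
there is a homomorphism $\pi$ from $V$ to a filtered algebra $L$ of size
at most $\rho$, over an extension field, such that $\pi(x)\notin L_{>s}$.
\item[(2)] If $V$ is $\kappa$-prime, then $V$ embeds in a single such $L$
with $V\cap L_{>s}=0$.
\end{enumerate}
In both cases $L_{>s}$ is a subalgebra of codimension at most
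$\rho^{\kappa+1}$.
\end{theorem}

Every real number greater than 1 is the exponent of some algebra with one
binary operation \cite{GMZ08}. The exponent of a finite dimensional simple
algebra is known to be a limit \cite{GZ12}, and Zaicev and Repov\v{s}
\cite{ZR14} found a four-dimensional simple algebra with exponent
$3.6107\ldots$. The next theorem shows that, for simple algebras and
domains of any dimension, this is the least possible non-integral value.

\begin{theorem}[Gap theorem]
\label{thm0.6}
Let $\PP$ be generated by operations of arity at most $r$, where $r\geq2$.
Let $V$ be a $\PP$-algebra that is simple or a domain.
\begin{enumerate}
\item[(1)] If $\rho(V)<\tau_r$, then $V$ embeds in a finite dimensional
algebra over an extension field. If moreover $V$ is simple, then it is
finite dimensional over its centroid.
\item[(2)] Fix $r$ and $\varepsilon>0$. As $\PP$ and $V$ vary, $\rho(V)$
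takes only finitely many values in $[1,\tau_r-\varepsilon]$.
\item[(3)] Let $r=2$. Then $\rho(V)\in\{1,2,3\}$ or
$$\rho(V)\geq\min_{x\geq1}\,(x+1+x^{-1}+x^{-2})=3.6107\ldots.$$
If $\rho(V)<2$, then $\PP_V$ is a suboperad of $\Com_K$ for some extension
field $K$.
\end{enumerate}
\end{theorem}

The threshold $\tau_r$ is best possible for every $r$. For $r=2$, the four
numbers in part (3) all occur, and the exponents of simple algebras
accumulate at 4 (Examples \ref{ex4.2} and \ref{ex4.3}).

These results do not cover all prime operads. In particular, they say
nothing about an operad all of whose algebras are solvable, and they do not
settle the GK-dimension two problem of \cite{LQXZZZ26}.

The main step is to show that, if no small filtration exists, then certain
nonzero elements are values of operations lying in very large
$\SG_n$-modules. The proof combines an estimate over discrete valuation
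rings with Hilbert's method of integral dependence on invariants. The idea
of comparing dimensions of Schur-Weyl components with weighted flags also
appears in the theory of asymptotic spectra of tensors \cite{CVZ23}. The
$\kappa$-sequences used below are a bounded form of the $m$-sequences of
ring theory.

Section \ref{sec1} collects the preliminary material, and the main step is
carried out in Section \ref{sec2}. Theorems \ref{thm0.3} and \ref{thm0.5}
and Corollary \ref{cor0.4} are proved in Section \ref{sec3}, and Theorem
\ref{thm0.6} in Section \ref{sec4}. Section \ref{sec5} contains two
converse statements and some questions.

\section{Preliminaries}
\label{sec1}

We refer to \cite{LV12} for operads and their algebras. In Sections
\ref{sec1} and \ref{sec2}, $V$ is an arbitrary $\PP$-algebra. Unadorned
tensor products are over $\Bbbk$.

\subsection{Weight functions}
A {\it weight function} on a $K$-space $X$ is a map
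$w:X\to\RR\cup\{\infty\}$ that satisfies Definition \ref{def0.1}(i) and
$w(0)=\infty$. Nonzero vectors are allowed to have infinite weight. Its
{\it size} is
$$Z(w):=\int_{-\infty}^{\infty}\dim_K(X/X_s)\,e^{-s}\,ds.$$
This agrees with Definition \ref{def0.1}, since
$\int_a^\infty e^{-s}ds=e^{-a}$. The size does not go up when $w$ is
increased or is pulled back along a linear map. Since $\dim(X/X_s)$ is
nondecreasing in $s$, we have
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
\dim(X/X_{>s})\leq Z(w)e^s,\qquad\text{and hence}\qquad w\geq-\log Z(w).
\end{equation}
If $X$ is finite dimensional, it has an {\it adapted basis} $\{\beta_i\}$,
meaning that $w(\sum\lambda_i\beta_i)=\min\{w(\beta_i)\mid\lambda_i\neq0\}$.
Then $Z(w)=\sum_ie^{-w_i}$, where $w_i=w(\beta_i)$. For a tuple
$I=(i_1,\dots,i_m)$ we write
$$p(\beta_I)=p(\beta_{i_1},\dots,\beta_{i_m}),\qquad
w_I=w_{i_1}+\cdots+w_{i_m}.$$

Let $E\subseteq V$ be a finite dimensional subspace and $w$ a weight
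function on $E\otimes K$. Let $H(w,n,b)\subseteq V\otimes K$ be the
$K$-span of all $p(x_1,\dots,x_m)$ with $m\leq n$, $p\in\PP(m)$,
$x_i\in E\otimes K$ and $\sum w(x_i)>b$. It is spanned by the elements
$p(\beta_I)$ with $|I|\leq n$ and $w_I>b$, where $|I|$ is the length
of $I$.

\begin{definition}
\label{def1.1}
Let $Z\geq1$ and $b\in\RR$. A subset $\CC\subseteq V$ is
{\it $(Z,b)$-visible} if there is a homomorphism $\pi$ from $V$ to a
filtered $\PP$-algebra of size at most $Z$, over an algebraically closed
extension field, such that $w(\pi(c))\leq b$ for all $c\in\CC$.
\end{definition}

\begin{lemma}
\label{lem1.2}
The following are equivalent.
\begin{enumerate}
\item[(1)] $\CC$ is $(Z,b)$-visible.
\item[(2)] For every finite dimensional $E\subseteq V$, every $n$, every
$Z'>Z$ and every finite $C\subseteq\CC$, there are an algebraically closed
field $K\supseteq\Bbbk$ and a weight function $w$ of size at most $Z'$ on
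$E\otimes K$ such that $C\cap H(w,n,b)=\emptyset$.
\end{enumerate}
Consequently, if every finite subset of $\CC$ is $(Z',b)$-visible for every
$Z'>Z$, then $\CC$ is $(Z,b)$-visible.
\end{lemma}

\begin{proof}
(1) $\Rightarrow$ (2): Pull $w$ back along $E\otimes K\to L$. Then
$H(w,n,b)$ is mapped into $L_{>b}$.

(2) $\Rightarrow$ (1): The quadruples $\iota=(E,n,Z',C)$ form a directed
set, with $E,n,C$ increasing and $Z'$ decreasing. Choose $(K_\iota,w_\iota)$
for each $\iota$, and an ultrafilter containing all tails. ``Almost all''
and limits refer to this ultrafilter. The ultraproduct $K$ of the $K_\iota$
is algebraically closed. Each $x\in V\otimes K$ is represented by a family
$(x_\iota)$ with $x_\iota\in E_\iota\otimes K_\iota$ for almost all
$\iota$. Set $u(x)=\lim w_\iota(x_\iota)$. This is a weight function on
$X:=V\otimes K$, and $u\geq-\log Z$.

Suppose finitely many vectors are independent modulo $X_s$. Then their
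representatives are independent modulo $(E_\iota\otimes K_\iota)_s$ for
almost all $\iota$, since otherwise the dependence relations would give one
over $K$. Therefore, for any $s_0<\cdots<s_m$,
$$\sum_{i=0}^{m-1}\dim(X/X_{s_i})\,(e^{-s_i}-e^{-s_{i+1}})
\leq\lim Z(w_\iota)\leq Z.$$
Taking the supremum over all such sequences gives $Z(u)\leq Z$.

Let $F_s$ be the $K$-span of all $p(x_1,\dots,x_m)$ with
$\sum u(x_i)\geq s$, and put $w(x)=\sup\{s\mid x\in F_s\}$. Then $w$ is a
weight function satisfying Definition \ref{def0.1}(iii). The identity
operation shows that $w\geq u$, so $Z(w)\leq Z$. Since $w$ is bounded
below, the elements of infinite weight form an ideal. Let $L$ be the
quotient of $X$ by this ideal.

If $w(c)>b$ for some $c\in\CC$, then $c\in F_s$ for some $s>b$. This is a
finite linear relation, and it gives $c\in H(w_\iota,n_\iota,b)$ for almost
all $\iota$, a contradiction. So (1) holds.

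The consequence follows by using both implications.
\end{proof}

\subsection{Large $\SG_n$-modules}
For a vector space $X$ and a real number $f$, let $X^{\otimes n}[f]$ be the
sum of all simple $\SG_n$-submodules of $X^{\otimes n}$ of dimension at
least $f$. In particular $X^{\otimes n}[1]=X^{\otimes n}$.

\begin{lemma}
\label{lem1.3}
\begin{enumerate}
\item[(1)] $X^{\otimes m}[f]\otimes X^{\otimes n}[f']\subseteq
X^{\otimes(m+n)}[ff']$ for all $f,f'>0$.
\item[(2)] If $p\in\PP(n)$, $y\in V^{\otimes n}[f]$ and $p(y)\neq0$, then
$\dim\PP(n)\geq f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The left-hand side is a sum of simple $\SG_m\times\SG_n$-modules of
dimension at least $ff'$. None of them occurs in a simple
$\SG_{m+n}$-module of smaller dimension. So the projections to those
isotypic components vanish.

(2) Evaluation factors through $\PP(n)\otimes_{\Bbbk\SG_n}V^{\otimes n}$.
Hence $\PP(n)$ has a simple constituent of dimension at least $f$.
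\end{proof}

For $Z\geq1$ and $B\in\RR$, define
$$V(Z,B):=\operatorname{span}\{p(y)\mid n\geq1,\ p\in\PP(n),\
y\in V^{\otimes n}[e^BZ^n]\}.$$

\subsection{$\kappa$-sequences}
A {\it $\kappa$-sequence} in $V$ is a sequence of nonzero elements
$c_0,c_1,\dots$ with $c_{j+1}\in c_j*_\kappa c_j$ for all $j$. By induction
on $i$, with $M=2^i$, there is a finite expression
\begin{equation}
\label{E1.3.1}\tag{E1.3.1}
c_{j+i}=\sum q(\underbrace{c_j,\dots,c_j}_{M},a_1,\dots,a_l),
\qquad l\leq\kappa(M-1),
\end{equation}
where $l$, $q\in\PP(M+l)$ and $a_1,\dots,a_l\in V$ depend on the term.

\begin{lemma}
\label{lem1.4}
Let $(c_j)$ be a $\kappa$-sequence and $Z\geq1$. If for every $B$ some
$c_j$ lies in $V(Z,B)$, then $\rho(\PP)\geq Z$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<1$. Write $c_j=\sum_\alpha p_\alpha(y_\alpha)$ with
$0\neq y_\alpha\in V^{\otimes n_\alpha}[e^BZ^{n_\alpha}]$ and $B\geq0$. Let
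$n_-$ and $n_+$ be the least and the greatest $n_\alpha$. Since
$n_\alpha!\geq e^B$, we can choose $B$ so that
$n_-\geq2(1+\kappa)/\varepsilon$.

Given $n\geq n_-$, let $M$ be the power of 2 with $n/n_-\leq M<2n/n_-$. Some
term of \eqref{E1.3.1} is nonzero, and its arity is at most
$(1+\kappa)M\leq\varepsilon n$. Replace its $M$ entries $c_j$, one at a
time, by summands $p_\alpha(y_\alpha)$, keeping the value nonzero. Each step
raises the arity by less than $n_+$, and the final arity is at least
$Mn_-\geq n$. So at some stage the arity $m$ satisfies $n-n_+\leq m\leq n$.

At this stage the tensors $y_\alpha$ fill at least $m-\varepsilon n$ inputs.
Lemma \ref{lem1.3} gives
$\dim\PP(m)\geq Z^{m-\varepsilon n}\geq Z^{(1-\varepsilon)n-n_+}$.
Thus $\rho(\PP)\geq Z^{1-\varepsilon}$ for every $\varepsilon$.
\end{proof}

\section{Filtrations and large operations}
\label{sec2}

This section is devoted to the following dichotomy.

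\begin{theorem}
\label{thm2.1}
Let $(c_j)$ be a $\kappa$-sequence in $V$. Let $1\leq Z<Z'$ and
$$b\geq3+2(\kappa+1)\log Z'.$$
If $\{c_0\}$ is not $(Z',b)$-visible, then for every $B$ some $c_j$ lies in
$V(Z,B)$.
\end{theorem}

We keep these hypotheses for the rest of the section. By Lemma
\ref{lem1.2}, there are a finite dimensional $E_0\subseteq V$ and an integer
$n_0\geq1$ such that
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
c_0\in H(w,n_0,b)\quad\text{for every $w$ of size at most $Z'$ on }
E_0\otimes\overline{\Bbbk}.
\end{equation}
Let $W_0$ be the finite dimensional space spanned by $c_0$ and the values on
$E_0$ of all operations of arity at most $n_0$.

Below, $\OO$ denotes a discrete valuation ring containing $\Bbbk$, and $t$
is a nonzero nonunit of $\OO$. The valuation $v$ is scaled so that $v(t)=1$.
For a finite dimensional $E$, a {\it weighted basis} of $E\otimes\OO$ is an
$\OO$-basis $\{\beta_i\}$ together with real numbers $w_i$ such that
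$\sum_ie^{-w_i}\leq Z'$.

The first step is a version of \eqref{E2.1.1} over $\OO$, with an error term
that is bounded uniformly.

\begin{lemma}
\label{lem2.2}
There is an integer $N\geq1$ with the following property. Take any $\OO$ and
$t$, and any weighted basis of $E_0\otimes\OO$. Let $\HH$ be the $\OO$-span
of the $p(\beta_I)$ with $|I|\leq n_0$ and $w_I>b$. Then $c_0=c'+c''$, where
$c',c''\in W_0\otimes\OO$, $tc'\in\HH$, and all coordinates of $c''$ have
valuation at least $1/N$.
\end{lemma}

\begin{proof}
As the weights vary, only finitely many sets
$\mathcal I=\{I\mid |I|\leq n_0,\ w_I>b\}$ occur. Fix one of them. Consider
the affine $\Bbbk$-variety of pairs $(\psi,\beta)$, where $\psi\in W_0^*$
and $\beta$ is a basis of $E_0$. By \eqref{E2.1.1}, the function $\psi(c_0)$
vanishes at every $\overline{\Bbbk}$-point where all the functions
$\psi(p(\beta_I))$ with $I\in\mathcal I$ vanish. By the Nullstellensatz,
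some power $\psi(c_0)^N$ lies in the ideal that they generate. Choose one
$N$ that works for all $\mathcal I$. Evaluating at $\OO$-points gives
$$\psi(c_0)^N\in\psi(\HH)\quad\text{for every $\OO$-linear }
\psi:W_0\otimes\OO\to\OO.$$

Choose a basis $\{f_i\}$ of $W_0\otimes\OO$ and elements $d_i\in\OO$,
possibly zero, such that $\HH=\bigoplus_i\OO d_if_i$. Write
$c_0=\sum\gamma_if_i$. The coordinate functionals give
$Nv(\gamma_i)\geq v(d_i)$. Let $c'$ be the sum of the terms $\gamma_if_i$
with $v(d_i)\leq1$, and let $c''$ be the sum of the others.
\end{proof}

Passing from $c_0$ to $c_j$ amplifies this estimate.

\begin{lemma}
\label{lem2.3}
For every positive integer $A$ there are integers $j,n$ and a finite
dimensional $E\subseteq V$ with the following properties. The span $W$ of
the values on $E$ of all operations of arity at most $n$ contains $c_j$.
Moreover, take any $\OO$ and $t$, any weighted basis of $E\otimes\OO$, and
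any $\OO$-linear map $\varphi:W\otimes\OO\to\OO$ such that
\begin{equation}
\label{E2.3.1}\tag{E2.3.1}
v\big(\varphi(p(\beta_I))\big)\geq w_I
\qquad\text{whenever }|I|\leq n,\ p\in\PP(|I|).
\end{equation}
Then $v(\varphi(c_j))\geq A$.
\end{lemma}

\begin{proof}
Choose $j$ with $M:=2^j\geq2NA$, and write
$c_j=\sum q(c_0,\dots,c_0,a_1,\dots,a_l)$ as in \eqref{E1.3.1}. Let $E$ be
spanned by $W_0$ and all the $a_i$ that occur, and let $n=(n_0+\kappa)M$.
Then $c_j\in W$.

Let $E_{\OO,s}$ be the $\OO$-span of the $\beta_i$ with $w_i\geq s$. It
equals $E\otimes\OO$ for $s=-\log Z'$. By \eqref{E2.3.1} and multilinearity,
\begin{equation}
\label{E2.3.2}\tag{E2.3.2}
v\big(\varphi(p(x_1,\dots,x_m))\big)\geq s_1+\cdots+s_m
\qquad\text{if $m\leq n$ and $x_i\in E_{\OO,s_i}$.}
\end{equation}
The modules $E_{\OO,s}\cap(E_0\otimes\OO)$ form a chain of direct summands
of $E_0\otimes\OO$. Choose a basis $\{\beta_i'\}$ adapted to this chain,
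with weights $w_i'$, so that $\beta_i'\in E_{\OO,w_i'}$. It is a weighted
basis, because restriction does not increase the size of a weight function
over the fraction field of $\OO$.

Apply Lemma \ref{lem2.2} to this basis. Substitute $c_0=c'+c''$ in the
expression for $c_j$ and expand. Consider a resulting term in which $c'$
occurs $h$ times and $c''$ occurs $M-h$ times.

{\bf Case 1}: $h\leq M/2$. All entries lie in $E\otimes\OO$, and the arity
is at most $n$. So the term lies in $W\otimes\OO$, and its coordinates have
valuation at least $(M-h)/N\geq A$. The same is true of its image under
$\varphi$.

{\bf Case 2}: $h>M/2$. Replace each $c'$ by $t^{-1}$ times an
$\OO$-combination of elements $p(\beta_I')$ with $|I|\leq n_0$ and $w_I'>b$.
The operations so obtained have arity at most $n$. There are at most
$(1+\kappa)M$ other entries, and they lie in $E_{\OO,-\log Z'}$. By
\eqref{E2.3.2}, the image of the term under $\varphi$ has valuation at least
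$$h(b-1)-(1+\kappa)M\log Z'\geq
M\Big(\frac{b-1}{2}-(1+\kappa)\log Z'\Big)\geq M\geq A.$$
The assertion follows from the two cases.
\end{proof}

Fix an integer $A\geq1+(1+\kappa)\log Z$, and take $j,n,E,W$ from Lemma
\ref{lem2.3}. Let $S=\bigoplus_iS^i$ be the symmetric algebra of $W$. From
now on, juxtaposition and powers of elements of $W$ refer to the product
in $S$.

Let $p_1,\dots,p_m$ be operations of arity at most $n$, and let $\nu$ be the
sum of their arities. Applying them to consecutive blocks and multiplying
the results defines a linear map $p_1\cdots p_m:E^{\otimes\nu}\to S^m$. Let
$T^i\subseteq S^i$ be the span of all elements
$$z_1\cdots z_{i-m}\cdot(p_1\cdots p_m)(y),\qquad
z_1,\dots,z_{i-m}\in W,\quad y\in E^{\otimes\nu}[e^{Ai}Z^\nu].$$
By Lemma \ref{lem1.3}(1), $T^iT^{i'}\subseteq T^{i+i'}$.

\begin{proposition}
\label{pro2.4}
There is an integer $M_0\geq1$ such that
$c_j^{M_0}\in\sum_{i=1}^{M_0}T^i\,c_j^{M_0-i}$.
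\end{proposition}

\begin{proof}
Let $D=\dim E$. Since $Z<Z'$, we can choose $\nu_0$ such that
\begin{equation}
\label{E2.4.1}\tag{E2.4.1}
e\,(\nu_0+1)^{D^2}Z^{\nu_0}\leq (Z')^{\nu_0}.
\end{equation}
For a simple $\SG_{\nu_0}$-module $\lambda$, let $f_\lambda$ be its
dimension, let $E^{\otimes\nu_0}_\lambda$ be the corresponding isotypic
component of $E^{\otimes\nu_0}$, and put
$$a_\lambda=\lfloor\log f_\lambda-\nu_0\log Z\rfloor.$$

Let $G=\GL(E)$, and let $g\in G(\Bbbk[G])$ be its generic element. Consider
the domain $R=S\otimes\Bbbk[G][t,t^{-1}]$, where $t$ is an indeterminate.
Let $R_0$ be the subalgebra generated by
\begin{enumerate}
\item[(a)] $t$ and the elements of $W$,
\item[(b)] $p(gx_1,\dots,gx_m)\in W\otimes\Bbbk[G]$, for $m\leq n$,
$p\in\PP(m)$ and $x_i\in E$,
\item[(c)] $t^{-a_\lambda}\,\xi(g^{-1}y)$, for all $\lambda$,
$y\in E^{\otimes\nu_0}_\lambda$ and $\xi\in(E^{\otimes\nu_0})^*$.
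\end{enumerate}
These generators span a finite dimensional space. The group $G$ acts on $R$
by right translation $g\mapsto g\gamma$, and this action preserves $R_0$.

\medskip\noindent
{\bf Claim 1:} $t^{-A}c_j$ is integral over $R_0$.

\noindent{\it Proof of Claim 1.}
Let $F$ be the fraction field of $R$. Suppose $x\in F$ is not integral over
$R_0$. Then $x^{-1}$ lies in a prime ideal of $R_0[x^{-1}]$, and the
localization at this prime is dominated by a discrete valuation ring of $F$
\cite[Tag 00PH]{St}. So it suffices to prove that $v(c_j)\geq Av(t)$ for
every discrete valuation $v$ of $F$ whose ring $\OO$ contains $R_0$. This is
clear if $v(t)=0$, because $c_j\in W$. We may therefore assume $v(t)=1$.

Let $\varphi:W\otimes F\to F$ be the $F$-linear extension of the inclusion
$W\subseteq F$. By (a), it maps $W\otimes\OO$ into $\OO$. By the theorem on
elementary divisors, there are a basis $\{\beta_i\}$ of $E\otimes\OO$ and
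elements $\delta_i\in F^\times$ such that $\{\delta_i\beta_i\}$ is a basis of
the lattice $\Gamma:=g(E\otimes\OO)$. Put $w_i=-v(\delta_i)$. By (b),
$\varphi(p(x_1,\dots,x_m))\in\OO$ whenever $m\leq n$ and all $x_i\in\Gamma$.
This gives \eqref{E2.3.1}.

It remains to check that $\sum e^{-w_i}\leq Z'$. By (c),
$$E^{\otimes\nu_0}_\lambda\otimes\OO\subseteq
t^{a_\lambda}\,\Gamma^{\otimes\nu_0}.$$
For $\mu\in\mathbb N^D$ with $\sum\mu_i=\nu_0$, let $Y_\mu$ be the
$\OO$-span of the tensors
$\beta_{i_1}\otimes\cdots\otimes\beta_{i_{\nu_0}}$ in which each $\beta_i$
occurs $\mu_i$ times. It is a permutation module for $\SG_{\nu_0}$. Suppose
$\lambda$ occurs in it. Then the $\lambda$-isotypic part of $Y_\mu$ is a
nonzero direct summand, so it contains a vector having a unit coordinate.
The displayed inclusion now forces $\sum_i\mu_iw_i\geq a_\lambda$. Hence
$$f_\lambda\,e^{-\sum_i\mu_iw_i}\leq e\,Z^{\nu_0}.$$
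Sum this over all $\mu$ and all simple summands of $Y_\mu$, counted with
multiplicity. The left-hand sides add up to $(\sum_ie^{-w_i})^{\nu_0}$. The
number of terms is the length of the $\SG_{\nu_0}$-module
$E^{\otimes\nu_0}$, which is at most
$$\dim\End_{\SG_{\nu_0}}(E^{\otimes\nu_0})
=\dim\Sym^{\nu_0}(\End E)\leq(\nu_0+1)^{D^2}.$$
By \eqref{E2.4.1}, $\sum e^{-w_i}\leq Z'$. Lemma \ref{lem2.3} gives
$v(c_j)\geq A$, which proves Claim 1.

\medskip
Bigrade $R$ by the degree in $S$ and the degree in $t$. The subalgebra $R_0$
is bigraded, and $G$ preserves the bigrading. Since $G$ is reductive and
$\operatorname{char}\Bbbk=0$, there is a Reynolds operator $R\to R^G$. It is
$R^G$-linear and maps $R_0$ onto $R_0^G$. The element $t^{-A}c_j$ is
invariant of bidegree $(1,-A)$. Apply the Reynolds operator to an equation
of integral dependence and take a homogeneous component. We obtain
$$(t^{-A}c_j)^{M_0}=\sum_{i=1}^{M_0}\theta_i\,(t^{-A}c_j)^{M_0-i},$$
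where $\theta_i\in R_0^G$ has bidegree $(i,-Ai)$. The proposition now
follows from the next claim.

\medskip\noindent
{\bf Claim 2:} $t^{Ai}\theta_i\in T^i$.

\noindent{\it Proof of Claim 2.}
We may assume that $\theta_i$ is the Reynolds image of one monomial in the
generators, of bidegree $(i,-Ai)$. Such a monomial has the form
$$t^{-Ai}\,z_1\cdots z_{i-m}\cdot(p_1\cdots p_m)(gx)\cdot\xi(g^{-1}y).$$
Here $z_1,\dots,z_{i-m}\in W$, $x\in E^{\otimes\nu}$ and
$\xi\in(E^{\otimes\nu'})^*$. The tensor $y=y_1\otimes\cdots\otimes y_l$ has
$y_h\in E^{\otimes\nu_0}_{\lambda_h}$, and $\nu'=l\nu_0$. The generator $t$
occurs with a nonnegative exponent, so $\sum_ha_{\lambda_h}\geq Ai$. Hence
$\prod_hf_{\lambda_h}\geq e^{Ai}Z^{\nu'}$, and Lemma \ref{lem1.3}(1) gives
$y\in E^{\otimes\nu'}[e^{Ai}Z^{\nu'}]$.

Put $\Phi=x\otimes\xi\in\Hom(E^{\otimes\nu'},E^{\otimes\nu})$. The part of
the monomial that depends on $g$ is $(p_1\cdots p_m)(g\Phi g^{-1}y)$. This
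expression is linear and $G$-equivariant in $\Phi$. So its Reynolds image is
$(p_1\cdots p_m)(\Phi^\natural y)$, where $\Phi^\natural$ is the projection
of $\Phi$ to the $G$-invariants.

If $\nu\neq\nu'$, the action of scalar matrices shows that
$\Phi^\natural=0$. If $\nu=\nu'$, then $\Phi^\natural$ lies in the image of
$\Bbbk\SG_\nu$ by Schur-Weyl duality, and so
$\Phi^\natural y\in E^{\otimes\nu}[e^{Ai}Z^\nu]$. This proves Claim 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.1}]
Let $M=2^h\geq M_0$. Repeated use of Proposition \ref{pro2.4} gives
\begin{equation}
\label{E2.4.2}\tag{E2.4.2}
c_j^M\in\sum_{M-M_0<i\leq M}T^i\,c_j^{M-i}.
\end{equation}
Write $c_{j+h}=\sum q(c_j,\dots,c_j,a_1,\dots,a_l)$ as in \eqref{E1.3.1}.
Using the same operations $q$ and elements $a_1,\dots,a_l$, define a linear
map $\Lambda:S^M\to V$ by
$$\Lambda(z_1\cdots z_M)=\frac1{M!}\sum_{\sigma\in\SG_M}\sum
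q(z_{\sigma(1)},\dots,z_{\sigma(M)},a_1,\dots,a_l).$$
Then $\Lambda(c_j^M)=c_{j+h}$.

The right-hand side of \eqref{E2.4.2} is spanned by elements
$z_1\cdots z_{M-m}(p_1\cdots p_m)(y)$ with
$y\in E^{\otimes\nu}[e^{A(M-M_0)}Z^\nu]$. The image of such an element under
$\Lambda$ is a linear combination of values of operations on tensors
$$y\otimes z_1\otimes\cdots\otimes z_{M-m}\otimes a_1\otimes\cdots\otimes a_l.$$
These tensors have at most $\nu+(1+\kappa)M$ factors. By Lemma
\ref{lem1.3}(1), $c_{j+h}\in V(Z,B)$ with
$$B=A(M-M_0)-(1+\kappa)M\log Z\geq M-AM_0.$$
This tends to infinity with $h$, and the proof is complete.
\end{proof}

\section{Proofs of the structure theorems}
\label{sec3}

In this section $\rho=\rho(V)<\infty$. We replace $\PP$ by $\PP_V$, so that
$\rho=\rho(\PP)$. When a homomorphism $\pi$ to a filtered algebra is
understood, we write $w(x)$ for $w(\pi(x))$.

Suppose that the filtered algebra has size at most $\rho$. By
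\eqref{E1.0.1},
\begin{equation}
\label{E3.0.1}\tag{E3.0.1}
w(z)\geq w(x)+w(y)-\kappa\log\rho\qquad\text{for all }z\in x*_\kappa y.
\end{equation}
Hence every $\kappa$-sequence satisfies
\begin{equation}
\label{E3.0.2}\tag{E3.0.2}
w(c_{j+i})-\kappa\log\rho\geq2^i\big(w(c_j)-\kappa\log\rho\big).
\end{equation}
In particular, if $w$ is bounded above on a $\kappa$-sequence, then it is at
most $\kappa\log\rho$ on that sequence.

\begin{theorem}
\label{thm3.1}
Every $\kappa$-sequence in $V$ is $(\rho,\kappa\log\rho)$-visible.
\end{theorem}

\begin{proof}
Put $b=3+2(\kappa+1)\log(\rho+1)$, and let $\rho<Z<Z'\leq\rho+1$. If
$\{c_0\}$ were not $(Z',b)$-visible, then Theorem \ref{thm2.1} and Lemma
\ref{lem1.4} would give $\rho\geq Z$. So $\{c_0\}$ is $(Z',b)$-visible for
all $Z'>\rho$. By Lemma \ref{lem1.2}, it is $(\rho,b)$-visible.

The same argument applies to each tail $c_J,c_{J+1},\dots$, so $\{c_J\}$ is
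$(\rho,b)$-visible. Since $b\geq\kappa\log\rho$, it follows from
\eqref{E3.0.2} that $\{c_0,\dots,c_J\}$ is $(\rho,b)$-visible. By Lemma
\ref{lem1.2}, so is the whole sequence. Now \eqref{E3.0.2} improves the
bound $b$ to $\kappa\log\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.5}]
(1) Every nonzero element begins a $\kappa$-sequence, so Theorem
\ref{thm3.1} applies.

(2) Let $x^{(1)},\dots,x^{(m)}$ be nonzero elements and $J$ a large integer.
Choose $\kappa$-sequences $(x^{(i)}_j)_j$ that begin at $x^{(i)}$. Put
$y_1=x_J^{(1)}$, and choose successively
$0\neq y_{i+1}\in y_i*_\kappa x_J^{(i+1)}$. By Theorem \ref{thm3.1}, there is
a filtered algebra of size at most $\rho$ in which
$w(y_m)\leq\kappa\log\rho$. Then \eqref{E3.0.1} gives
$\sum_iw(x^{(i)}_J)\leq m\kappa\log\rho$.

Each summand is at least $-\log\rho$, so each is at most
$m(\kappa+1)\log\rho$. For large $J$, \eqref{E3.0.2} yields
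$w(x^{(i)})\leq\kappa\log\rho+1$ for all $i$. By Lemma \ref{lem1.2}, the set
$V\setminus\{0\}$ is $(\rho,\kappa\log\rho+1)$-visible. By \eqref{E3.0.2}
again, $w\leq\kappa\log\rho$ on $V\setminus\{0\}$, which is the assertion.

Finally, $L_{>s}$ is a subalgebra because $s\geq0$, and its codimension is
bounded by \eqref{E1.0.1}.
\end{proof}

\begin{lemma}
\label{lem3.2}
Let $V$ be simple and $0\neq c\in V$. Then $c\in c*_\kappa c$ for some
$\kappa$. If $V$ is contained in a filtered algebra $L$, then
$L_{>0}\neq L$.
\end{lemma}

\begin{proof}
The values of the operations of arity at least 2 span a nonzero ideal, so
they span $V$. Thus $c$ is a sum of elements $p(x,y,\dots)$. Both $x$ and
$y$ lie in the ideal generated by $c$, which is spanned by the elements
$q(c,\dots)$. Substituting gives $c\in c*_\kappa c$ for some $\kappa$. If
$L_{>0}=L$, then $0<w(c)<\infty$ and $w(c)\geq2w(c)$, which is impossible.
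\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Fix $0\neq c\in V$. By Lemma \ref{lem3.2}, the constant sequence $c,c,\dots$
is a $\kappa$-sequence for some $\kappa$. Theorem \ref{thm3.1} gives a
nonzero homomorphism from $V$ to a filtered algebra of size at most $\rho$
over an algebraically closed field $K$. It is injective because $V$ is
simple. Let $L'$ be the completion of the $K$-span of its image. Weights are
bounded below, so the operations are continuous and extend to $L'$. Thus
$L'$ is a complete filtered algebra of size at most $\rho$.

Let $J$ be a proper closed ideal of $L'$. The images of the $L'_s$ make
$L'/J$ a complete filtered algebra of size at most $\rho$. Since $V$ spans a
dense subspace, $V\not\subseteq J$, and hence $V\cap J=0$. So $c$ has finite
weight in $L'/J$. By \eqref{E3.0.2}, this weight is at most
$\kappa\log\rho$. Therefore
$$c\notin J+L'_{\kappa\log\rho+1}\qquad
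\text{for every proper closed ideal }J.$$
It follows that the closure of the union of a chain of proper closed ideals
does not contain $c$. By Zorn's lemma, there is a maximal proper closed
ideal $J$. Then $L=L'/J$ satisfies (1) and (2).

The algebra $L$ is the inverse limit of the finite dimensional spaces
$L/L_s$, so it is linearly compact. By multilinearity and continuity, an
operation vanishes on $L$ if and only if it vanishes on $V$. By Lemma
\ref{lem3.2} and \eqref{E1.0.1}, $L_{>0}$ is a proper open subalgebra of
codimension at most $\rho$. By density, its preimage in $V\otimes K$ has the
same codimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.4}]
By \cite{CK10}, for $m\geq3$ every simple linearly compact $m$-Lie algebra
over an algebraically closed field of characteristic zero is isomorphic to
one of $O^m$, $S^m$, $W^m$, $SW^m$. These algebras are defined over
$\mathbb Q$, so their identities do not depend on the field. Now apply
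Theorem \ref{thm0.3}.
\end{proof}

\section{The gap theorem}
\label{sec4}

In this section $\PP$ is generated by operations of arity at most $r$. Put
$$z_{r,D}:=\min_{x\geq1}\sum_{i=0}^{D-1}x^{1-(r-1)i}.$$
By Example \ref{ex0.2}, the minimum of the corresponding infinite series is
$\tau_r$. The numbers $z_{r,D}$ increase strictly with $D$ and are less than
$\tau_r$. They converge to $\tau_r$: the minimizers lie in $[1,\tau_r]$, and
at any limit point of the minimizers every partial sum is at most
$\lim_Dz_{r,D}$. For $r=2$ we have $z_{2,D}=D$ when $D\leq3$, and
$z_{2,4}=3.6107\ldots$.

\begin{lemma}
\label{lem4.1}
If $V$ embeds in a finite dimensional filtered algebra $L$ over an extension
field, then $\rho(V)\leq Z(L)$.
\end{lemma}

\begin{proof}
Let $\{\beta_i\}$ be an adapted basis of $L$, and let $s$ be the largest
weight. Then $p(\beta_I)=0$ unless $w_I\leq s$. The number of tuples $I$ of
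length $n$ with $w_I\leq s$ is at most $\sum_Ie^{s-w_I}=e^sZ(L)^n$.

For $n\geq2$, the space $\PP(n)$ is spanned by composites of fewer than $n$
operations of arities $2,\dots,r$. Hence every coordinate of $p(\beta_I)$ is
a polynomial over $\Bbbk$, of degree less than $n$, in a fixed finite set of
structure constants. These polynomials span a $\Bbbk$-space whose dimension
is polynomially bounded in $n$. So $\dim\PP_V(n)$ is at most $Z(L)^n$ times
a polynomial in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.6}]
Suppose $\rho:=\rho(V)<\tau_r$. By Theorem \ref{thm0.3} or Theorem
\ref{thm0.5}(2), $V$ embeds in a filtered algebra $L$ of size at most $\rho$
over a field $K$. If $V$ is a domain, we also have $V\cap L_{>0}=0$. Replace
$L$ by the $K$-span of $V$. List the weights of $L$ as
$w_1\leq w_2\leq\cdots$, each $s$ being repeated $\dim L_s/L_{>s}$ times, and
put $d=-w_1$. Then $d\geq0$; for simple $V$ this is Lemma \ref{lem3.2}.

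Let $D\leq\dim L$ be maximal such that $w_{i+1}-w_i\leq(r-1)d$ for all
$i<D$. With $x=e^d$ we get
\begin{equation}
\label{E4.1.1}\tag{E4.1.1}
\rho\geq\sum_{i=1}^De^{-w_i}\geq\sum_{i=0}^{D-1}x^{1-(r-1)i}.
\end{equation}
Since $\rho<\tau_r$, the number $D$ is finite.

Put $J=L_{>w_D}$. By the choice of $D$, every element of $J$ has weight
greater than $w_D+(r-1)d$. A generating operation has at most $r-1$ further
inputs, each of weight at least $-d$. So $J$ is an ideal, and it has
codimension $D$.

We claim that $V\cap J=0$. If $V$ is simple, this holds because $V$ spans
$L$ and $J\neq L$. If $V$ is a domain, it holds because
$w_D+(r-1)d\geq0$, so that $J\subseteq L_{>0}$.

Thus $V$ embeds in, and spans, the $D$-dimensional filtered algebra
$\overline L=L/J$. By \eqref{E4.1.1} and Lemma \ref{lem4.1},
\begin{equation}
\label{E4.1.2}\tag{E4.1.2}
z_{r,D}\leq Z(\overline L)=\rho\leq D.
\end{equation}
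The last inequality comes from applying Lemma \ref{lem4.1} with all weights
equal to zero.

(1) The embedding has just been constructed. Suppose $V$ is simple. The
operators $p(-,a_2,\dots,a_n)$ with $a_i\in V$ span a $\Bbbk$-subalgebra $U$
of $\End_K(\overline L)$. So $U$ satisfies a polynomial identity, and $V$ is
a faithful simple $U$-module. By Kaplansky's theorem \cite{Ka48}, $V$ is
finite dimensional over $\End_U(V)$, which is the centroid of $V$.

(2) If $\rho\leq\tau_r-\varepsilon$, then \eqref{E4.1.2} bounds $D$ in terms
of $r$ and $\varepsilon$. Fix an adapted basis $\{\beta_i\}$ of
$\overline L$. Let $\Sigma$ be the set of pairs $(I,h)$ with $|I|\leq r$ such
that $\beta_h$ occurs in $p(\beta_I)$ for some $p\in\PP(|I|)$. A vector
$u\in\RR^D$ defines a filtration with this adapted basis exactly when
$u_h\geq u_I$ for all $(I,h)\in\Sigma$. By Lemma \ref{lem4.1} and
\eqref{E4.1.2},
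$$\rho=\min\Big\{\sum_{i=1}^De^{-u_i}\ \Big|\ u_h\geq u_I
\text{ for all }(I,h)\in\Sigma\Big\}.$$
For given $D$ and $r$ there are only finitely many sets $\Sigma$.

(3) If $\rho\geq4$, there is nothing to prove. Otherwise \eqref{E4.1.2}
gives $\rho=D$ when $D\leq3$, and $\rho\geq z_{2,4}$ when $D\geq4$. If
$\rho<2$, then $D=1$. Identify $\overline L$ with $K$. Every operation then
acts as a scalar multiple of the product, so $\PP_V$ embeds in $\Com_K$.
\end{proof}

The next two examples show that the theorem is sharp.

\begin{example}
\label{ex4.2}
Let $V=\Bbbk[x]$ be as in Example \ref{ex0.2}. The operator
$\mu(1,\dots,1,-)$ is $d/dx$. So every nonzero ideal contains 1, and hence
contains all derivatives. Thus $V$ is simple.

An operation of arity $n=(r-1)m+1$ is a polydifferential operator with
constant coefficients, homogeneous of order $m$. All other components of
$\PP_V$ vanish. Therefore
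$$\dim\PP_V(n)\leq\binom{n+m-1}{m}\leq
r^m\Big(\frac r{r-1}\Big)^n\leq\tau_r^n.$$
The operator $d/dx$ is locally nilpotent but not nilpotent. So $V$ does not
embed in a finite dimensional algebra over any extension field. By Theorem
\ref{thm0.6}(1), $\rho(V)=\tau_r$.
\end{example}

\begin{example}
\label{ex4.3}
For $D\geq3$, let $V_D$ have basis $u_{-1},u_0,\dots,u_{D-2}$. Put
$u_iu_j=u_{i+j}$ if $-1\leq i+j\leq D-2$, and $u_iu_j=0$ otherwise. Repeated
multiplication by $u_{-1}$ shows that a nonzero ideal contains $u_{-1}$. It
then contains $u_0,\dots,u_{D-3}$, and also $u_{D-2}=u_{D-3}u_1$. So $V_D$ is
simple.

The weights $w(u_i)=i\log x$ and Lemma \ref{lem4.1} give
$\rho(V_D)\leq z_{2,D}$. Multiplication by $u_{-1}$ is nilpotent of index
$D$, so any algebra spanned by $V_D$ over an extension field has dimension
at least $D$. By \eqref{E4.1.2}, $\rho(V_D)=z_{2,D}$. These exponents begin
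with $3$ and $3.6107\ldots$, and they increase to 4.

The field $\Bbbk$ has exponent 1. The algebra with basis $u,u'$ and products
$uu=u'$, $u'u'=u$, $uu'=u'u=0$ is simple and is not associative. By Lemma
\ref{lem4.1} and Theorem \ref{thm0.6}(3), its exponent is 2.
\end{example}

\section{Comments, remarks and questions}
\label{sec5}

We do not claim that every filtered algebra of finite size has finite
exponent. There are, however, two converses to our results. The first
identifies the least possible size in Theorem \ref{thm0.3}.

\begin{proposition}
\label{pro5.1}
Let $V$ be any simple $\PP$-algebra. Let $\sigma\in[1,\infty]$ be the
infimum of the sizes of the filtered algebras, over extension fields, that
contain $V$. For $Z\geq1$,
$$\bigcap_BV(Z,B)=\begin{cases}V,&Z<\sigma,\\0,&Z>\sigma.\end{cases}$$
\end{proposition}

\begin{proof}
If $Z<Z'<\sigma$, then no nonzero $c\in V$ is $(Z',b)$-visible for any $b$.
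Apply Theorem \ref{thm2.1} to the constant sequence provided by Lemma
\ref{lem3.2}.

If $Z>\sigma$, embed $V$ in a filtered algebra $L$ with $Z(L)\leq Z$. Let
$y\in V^{\otimes n}[e^BZ^n]$. Expand $y$ in an adapted basis of a finite
dimensional subspace of $L$, and define the permutation modules $Y_\mu$ as in
the proof of Proposition \ref{pro2.4}. If the component of $y$ in $Y_\mu$ is
nonzero, then
$$e^BZ^n\leq\dim Y_\mu\leq Z^ne^{\sum_i\mu_iw_i}.$$
So $\sum_i\mu_iw_i\geq B$. Thus $V(Z,B)\subseteq L_B$, and
$\bigcap_BL_B=0$.
\end{proof}

\begin{remark}
\label{rem5.2}
Let $L$ be a filtered $\PP$-algebra of finite size $Z$ over $K$. Suppose
that no nonzero operation has all of its values in $L_{>s}$. Then $\PP(n)$
embeds in the space of $K$-multilinear maps $L^n\to L/L_{>s}$ that vanish on
arguments of total weight greater than $s$. Counting as in Lemma
\ref{lem4.1} and using \eqref{E1.0.1}, this space has $K$-dimension at most
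$e^{2s}Z^{n+1}$. If $K=\Bbbk$, it follows that $\rho(\PP)\leq Z$.

Theorem \ref{thm0.5}(2) says that, after extending the field, the operad of
every $\kappa$-prime algebra of finite exponent arises in this way, with
$Z\leq\rho$ and $s=\kappa\log\rho$.
\end{remark}

\begin{remark}
\label{rem5.3}
A simple superalgebra $V$ over $\PP$ is an ordinary simple algebra over the
operad $\PP'$ generated by its operations and the two parity projections.
The space $\PP'(n)$ is spanned by operations of $\PP$ precomposed with
projections, so $\dim\PP'(n)\leq2^n\dim\PP(n)$. Hence Theorem \ref{thm0.3}
also holds for superalgebras, with $L$ a superalgebra and
$Z(L)\leq2\rho(\PP)$. The operad $\Ope$ of \cite{LQXZZZ26} appears here as
the operad of a simple superalgebra on one odd line.
\end{remark}

\begin{question}
\label{que5.4}
\begin{enumerate}
\item[(1)] What is the complete list of exponents below 4 of simple algebras
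with binary operations?
\item[(2)] Does Theorem \ref{thm0.3} hold in positive characteristic?
\item[(3)] Is there a similar description of the prime operads of finite
exponent whose algebras contain no $\kappa$-sequences?
\end{enumerate}
\end{question}

\end{document}
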